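\documentclass[aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Casimir effect between parallel plates for a scalar field with an arbitrary confining effective mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Casimir interaction of two Dirichlet plates for a real scalar field with effective mass $m^2+\alpha^2W(x,y,z)$. The profile $W$ confines the field laterally, but it need not be symmetric or separable. We show that the interaction energy is finite and bounded by a sum over the local transverse levels, and we determine its behavior in both limits of the coupling. At strong coupling it is suppressed as $e^{-2\alpha d}$, where $d$ is the distance between the plates in the metric $W\,d\bx^2$. If a valley of quadratic zeros of $W$ joins the plates, the suppression weakens to $e^{-2\sqrt{\alpha}D}$, where $D$ is fixed by the zero-point energy along the best route through the valley. For a curved and twisted channel of variable stiffness that meets the plates at right angles, we also obtain the prefactor, with a relative error of the optimal order $\alpha^{-1/2}$. At weak coupling, for profiles with power-law growth, the energy approaches the integral of the local parallel-plate energy. The recently studied profile $W=x^2+y^2$ is a special case. We correct its spectrum and vacuum energy, and show that its singularity at $\alpha\to0$ measures the area accessible to the field.
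\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Reflecting bodies modify the vacuum fluctuations of a quantum field and, as a result, exert forces on one another. Casimir predicted this effect in 1948 for two conducting plates~\cite{Casimir}. Accurate measurements followed half a century later, first with a sphere and a plane~\cite{Lamoreaux} and then with parallel surfaces~\cite{Bressi}. The scalar field has long served as the standard model for asking how the effect depends on the surroundings of the plates~\cite{Bordag}.

An inhomogeneous environment can be described by a position-dependent mass term. Harmonic backgrounds were studied by Actor and Bender~\cite{Actor} and by Fermi and Pizzocchero~\cite{Fermi}. Backgrounds that vary along the normal to the plates were treated in Refs.~\cite{Jaffe,Beauregard,Franchino} and, recently, for kinks and domain walls in Refs.~\cite{Munoz,Cavero}. Lateral confinement by hard walls leads to Casimir pistons, which have been analyzed in straight cylinders~\cite{Marachevsky}, in a slightly curved channel~\cite{Oikonomou} and on warped products~\cite{Fucci}. These calculations rest on separation of variables. The worldline method of Gies \textit{et al.}~\cite{Gies} needs no symmetry, and Schaden used it to establish the finiteness and sign of interaction energies in a finite volume~\cite{Schaden}.

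The work closest to ours is that of Ara\'ujo Xavier, Chaves, Bezerra de Mello and Mota~\cite{XCBM}. They placed two Dirichlet plates in the background $m^2+\alpha^2\rho^2$, where $\rho$ is the distance to an axis normal to the plates. They reported a vacuum energy that is exponentially suppressed at large $\alpha$ and singular at small $\alpha$, and they proposed the study of more general backgrounds.

In the present work we replace $\rho^2$ by a general confining function $W$ of all three coordinates, so that the normal modes are no longer available. Our main results concern strong coupling. Equations~\eqref{rate1} and~\eqref{rate2} give the exact rate of suppression, which is proportional to $\alpha$ when the field must cross a barrier and to $\sqrt\alpha$ when it can follow a valley from one plate to the other. Equation~\eqref{sharp} gives the complete leading term for a curved channel. The weak-coupling limit is given in Eq.~\eqref{weak}. To our knowledge, these asymptotic laws have not been obtained before for a nonseparable background. We also find that the spectrum and the mode counting of Ref.~\cite{XCBM} need correction.

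Several tools are borrowed from the theory of Schr\"odinger operators: Simon's sliced-bread inequality~\cite{SimonBread}, the exponential weights of Agmon and Davies~\cite{Agmon,Davies}, Melin's lower bound~\cite{Melin} and the adiabatic description of waveguides~\cite{Haag}. The two metrics that we meet are known from the splitting of eigenvalues, the first in double wells~\cite{SimonTunnel} and the second in the miniwells of Helffer and Sj\"ostrand~\cite{HS}. The Casimir energy involves the whole spectrum, and so requires estimates of a different kind.

The model and its transverse spectrum are presented in Sec.~\ref{sec2}. The vacuum energy and its limits are derived in Sec.~\ref{sec3}, and Sec.~\ref{sec4} contains our conclusions. We set $\hbar=c=1$ and fix a unit of length. From now on, $c$ and $C$ denote positive constants that are independent of $\alpha$ and may change from line to line.

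\section{The Klein-Gordon Equation and its Transverse Spectrum}
\label{sec2}

We consider a real scalar field in Minkowski spacetime, with action
\begin{equation}
 \frac12\int d^4x\,\big[\partial_\mu\Phi\,\partial^\mu\Phi-V\Phi^2\big],\qquad V(\bx)=m_{\rm eff}^2=m^2+\alpha^2W(\bx),
\end{equation}
where $\bx=(\br,z)$, $\rho=|\br|$, $m\ge0$ and $\alpha>0$. Modes of frequency $\omega$ obey $H\Phi=\omega^2\Phi$, with $H=-\nabla^2+V$. The plates are located at $z=0$ and $z=L$. Our standing assumption is that $W$ is continuous and that
\begin{equation}
 W(\br,z)\ge U\big(\br-\br_0(z)\big),\qquad U(\br)=u_0\big[\max(\rho-\rho_0,0)\big]^p,
 \label{conf}
\end{equation}
for some $u_0,p>0$, some $\rho_0\ge0$ and some continuous function $\br_0(z)$.

At each height, the operator $H_\perp(z)=-\nabla_\perp^2+V(\cdot,z)$ has discrete eigenvalues $\lambda_0(z)\le\lambda_1(z)\le\cdots$, which are continuous in $z$. For $\alpha\ge1$, the min-max principle gives $\lambda_k(z)\ge\lambda_k^U$, where $\lambda_k^U$ are the eigenvalues of $-\nabla_\perp^2+U$. These satisfy
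\begin{equation}
 Z_U(t)\equiv\sum_ke^{-t\lambda_k^U}\le C\,t^{-1-2/p}e^{-ct}.
 \label{ZU}
\end{equation}
For $t\le1$ this follows from the Golden-Thompson inequality $Z_U\le(4\pi t)^{-1}\int d^2r\,e^{-tU}$~\cite{SimonFI}, and for $t\ge1$ from $\lambda_0^U>0$. Any fixed $\alpha<1$ is covered by changing $u_0$.

For the quadratic profile $W=\rho^2$, the transverse modes can be written as $\rho^{|l|}e^{il\phi}e^{-w/2}F(w)$, with $w=\alpha\rho^2$. The eigenvalue equation becomes
\begin{equation}
 wF''+(|l|+1-w)F'-\left(\frac{|l|+1}{2}-\frac{\lambda-m^2}{4\alpha}\right)F=0,
\end{equation}
whose normalizable solutions are $F={}_1F_1(-n;|l|+1;w)$, with $n=0,1,\ldots$ Hence
\begin{equation}
 \lambda=m^2+2\alpha(2n+|l|+1)=m^2+2\alpha N\equiv\mu_N^2,
 \label{osc}
\end{equation}
and the level $N=1,2,\ldots$ has multiplicity $N$. Reference~\cite{XCBM} has $\alpha$ in place of $2\alpha$. The factor is confirmed by the identity $(-\nabla_\perp^2+\alpha^2\rho^2)e^{-\alpha\rho^2/2}=2\alpha e^{-\alpha\rho^2/2}$. Moreover, these modes are already complete. The Landau degeneracy $A\alpha/2\pi$ that multiplies the mode sum in Ref.~\cite{XCBM}, with $A$ the area of a plate, is therefore absent.

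We close this section with the geometric quantities that will govern the strong-coupling regime. Let $\mathcal Z$ be the compact set of zeros of $W$ in the slab $0\le z\le L$. If $W$ is of class $C^2$, the matrix $\frac12W''(\bp)$ of second derivatives at a zero $\bp$ has eigenvalues $a_1^2,a_2^2,a_3^2$, with $a_i\ge0$. The local zero-point contribution to $\omega^2$ is then $\alpha\nu$, where
\begin{equation}
 \nu(\bp)=a_1+a_2+a_3 .
\end{equation}
We define
\begin{equation}
 d=\inf_\gamma\int_\gamma\sqrt W\,ds,\qquad D=\inf_{\gamma\subset\mathcal Z}\int_\gamma\sqrt\nu\,ds,
 \label{dD}
\end{equation}
where $\gamma$ runs over the curves of finite length that join the plates and $s$ is the arc length. If $\mathcal Z$ contains no such curve, we set $D=\infty$. The quadratic profile has $d=0$, $\nu=2$ and $D=\sqrt2L$.

\section{Field Quantization and Interaction Energy}
\label{sec3}

The ground state of the quantized field has the formal energy $\frac12\sum\omega$. Its interaction part is obtained by subtracting the energies with one plate and adding back the energy with none. In the proper-time representation, this gives
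\begin{equation}
 E=-\frac1{4\sqrt\pi}\int_0^\infty\frac{dt}{t^{3/2}}K(t),\qquad
 K(t)=\Tr\big[e^{-tH_{0L}}-e^{-tH_0}-e^{-tH_L}+e^{-tH}\big].
 \label{Edef}
\end{equation}
The subscripts indicate the planes that carry a Dirichlet condition, and the trace is the integral of the kernel over the diagonal. When $W$ depends on $z$, a single plate also feels a force from the background~\cite{Jaffe}. That force does not involve the other plate and is not part of $E$. We shall also use the equivalent form
\begin{equation}
 E=-\frac1{2\pi}\int_0^\infty d\xi\,\Xi(\xi),\qquad \Xi(\xi)=\int_0^\infty\frac{dt}{t}\,e^{-\xi^2t}K(t).
 \label{Xi}
\end{equation}

\subsection{Vacuum energy for an arbitrary profile}
\label{subA}

By the Feynman-Kac formula~\cite{SimonFI}, each term of $K$ is an integral over loops $\bx(\tau)=\bx+\bb(\tau)$. Here $\bb$ is a Brownian bridge of duration $t$ with generator $\nabla^2$, and the measure $d\mu_t$ is the product of its law with $(4\pi t)^{-3/2}d^3x$. A Dirichlet plane removes the loops that touch it. Consequently~\cite{Gies,Schaden},
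\begin{equation}
 K(t)=\int d\mu_t\;\chi\,\exp\left[-\int_0^tV(\bx(\tau))\,d\tau\right],
 \label{loop}
\end{equation}
where $\chi=1$ if the loop touches both plates and $\chi=0$ otherwise. Thus $E<0$. Moving either plate away from the other reduces the set of contributing loops, so the interaction is attractive.

The measure factorizes as $d\mu_t=d\mu_t^\perp d\mu_t^z$, and $\chi$ depends only on $z(\tau)$. Applying Eq.~\eqref{loop} to a free field on a line and using Poisson resummation, we have
\begin{equation}
 k_L(t)\equiv\int d\mu_t^z\,\chi=\sum_{j=1}^\infty e^{-t\pi^2j^2/L^2}-\frac{L}{\sqrt{4\pi t}}+\frac12
 =\frac{L}{\sqrt{\pi t}}\sum_{j=1}^\infty e^{-j^2L^2/t}\le e^{-L^2/2t}.
 \label{kL}
\end{equation}
The last step uses $j^2\ge(1+j^2)/2$ and bounds the sum by an integral. The two terms removed from the mode sum are the ones discarded in Ref.~\cite{XCBM}, so both renormalization prescriptions agree.

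Let $E_1[v]$ denote the energy~\eqref{Edef} for a field on a line, or on an interval with Dirichlet ends, with squared mass $v(z)$. The plates then perturb the resolvent by an operator of rank two. In terms of the Green function $G$ of $-\partial_z^2+v+\xi^2$, this leads to the familiar expression (see, e.g., Ref.~\cite{Munoz})
\begin{equation}
 \Xi_1(\xi)=-\ln\left[1-\frac{G(0,L)^2}{G(0,0)G(L,L)}\right]=-\ln\left[1-\frac{u_+(0)u_-(L)}{u_+(L)u_-(0)}\right],
 \label{oneD}
\end{equation}
where $u_+$ and $u_-$ solve $u''=(v+\xi^2)u$ and vanish at the left and right ends, respectively.

We now fix the path $z(\tau)$ and integrate over the transverse loop. If $z(\tau)$ is replaced by a step function with $n$ equal steps and values $z_i$, the integral equals $\Tr\prod_ie^{-(t/n)H_\perp(z_i)}$. Horn's inequality~\cite{SimonTI} states that the trace norm of a product satisfies
\begin{equation}
 \|A_1\cdots A_n\|_1\le\sum_k\sigma_k(A_1)\cdots\sigma_k(A_n),
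 \label{Horn}
\end{equation}
where $\sigma_k$ are the singular values in decreasing order. We apply it and let $n\to\infty$, using Fatou's lemma on the left and dominated convergence on the right, to obtain
\begin{equation}
 \int d\mu_t^\perp\,e^{-\int_0^tV\,d\tau}\le\sum_ke^{-\int_0^t\lambda_k(z(\tau))\,d\tau}.
 \label{slice}
\end{equation}
This is the mechanism of the sliced-bread inequality~\cite{SimonBread}. Since it holds path by path, it survives multiplication by $\chi$. Therefore
\begin{equation}
 \sum_kE_1[\lambda_k]\le E<0,
 \label{BO}
\end{equation}
with equality on the left when $W$ is independent of $z$. Together with Eqs.~\eqref{ZU} and~\eqref{kL}, it also gives
\begin{equation}
 K(t)\le C\,t^{-1-2/p}\,e^{-ct-L^2/2t},
 \label{apriori}
\end{equation}
with constants independent of $\alpha\ge1$ and of the positions of the plates. The total energy is thus finite, although the plates are infinite.

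For $W=\rho^2$, the spectrum~\eqref{osc} has the heat trace $e^{-m^2t}/(4\sinh^2\alpha t)$. The exact energy is then
\begin{equation}
 E_{\rm q}(\alpha)=-\frac{L}{16\pi}\sum_{j=1}^\infty\int_0^\infty\frac{dt}{t^2}\,\frac{e^{-m^2t-j^2L^2/t}}{\sinh^2\alpha t}
 =-\frac1{2\pi}\sum_{N=1}^\infty\sum_{j=1}^\infty\frac{N\mu_N}{j}K_1(2jL\mu_N),
 \label{Eq}
\end{equation}
where $K_a(x)$ is the Macdonald function. By Eq.~\eqref{BO}, every profile with $W\ge|\br-\br_0(z)|^2$ has $|E|\le|E_{\rm q}|$.

Two further estimates will be needed. First, divide $[0,t]$ into $n$ equal steps, and call the diameter of the path during a step its oscillation. Writing $\bb(\tau)=\mathbf w(\tau)-\tau\mathbf w(t)/t$, with $\mathbf w$ a Brownian motion, the reflection principle gives
\begin{equation}
 {\rm Prob}(\text{some oscillation exceeds }\delta)\le Cn\,e^{-c\delta^2n/t}.
 \label{oscil}
\end{equation}
Second, for $\alpha\ge1$ and any set $\mathcal S$ of bridges,
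\begin{equation}
 \int_{\bb\in\mathcal S}d\mu_t\;\chi\,e^{-\frac12\int_0^tV\,d\tau}\le C\,t^{-1}\big(1+t^{-2/p}\big)\,{\rm Prob}(\mathcal S)^{1/2}.
 \label{rare}
\end{equation}
Indeed, Jensen's inequality in $\tau$ bounds the integral over $\br$ by $\int d^2r\,e^{-tU/2}$. The integral of $\chi$ over $z$ is at most the range of $b_z$, whose mean square is proportional to $t$. The Cauchy-Schwarz inequality then gives Eq.~\eqref{rare}.

\subsection{Rate of suppression at strong coupling}
\label{subB}

We shall show that every continuous profile satisfying Eq.~\eqref{conf} obeys
\begin{equation}
 \lim_{\alpha\to\infty}\frac{\ln|E|}{\alpha}=-2d .
 \label{rate1}
\end{equation}
If, in addition, $W$ is of class $C^2$ and $\nu>0$ on $\mathcal Z$, we shall show that
\begin{equation}
 \lim_{\alpha\to\infty}\frac{\ln|E|}{\sqrt\alpha}=-2D .
 \label{rate2}
\end{equation}
The set $\mathcal Z$ need not be a manifold. It may contain several branches, crossings or pieces of surfaces, and it may meet the plates at any angle.

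\textit{Upper bound.} Suppose that $H\ge g$ as quadratic forms, for a bounded continuous function $g\ge0$. Fix a small $\delta>0$, and let $S$ be the distance between the planes $z=\delta$ and $z=L-\delta$ in the metric $g\,d\bx^2$. We claim that, for fixed $0<\theta<1$ and large $\alpha$,
\begin{equation}
 |E|\le C\alpha^Ce^{-(2-\theta)S}+Ce^{-c\alpha^2}.
 \label{upper}
\end{equation}

By Eq.~\eqref{apriori}, the times outside $[\alpha^{-2},\alpha^2]$ contribute $\OO(e^{-c\alpha^2})$. So do the loops that reach $|z|=\alpha^2$, by the same equation with $\alpha^2$ in place of $L$. With $n=\lceil\alpha^4\rceil$ steps, so do the loops with an oscillation larger than $\delta$, by Eqs.~\eqref{oscil} and~\eqref{rare}. Each remaining loop lies in $z\le\delta$ at one of the $n$ division times and in $z\ge L-\delta$ at another. Let $P_0$ and $P_L$ be the projectors on these regions, and let $H'$ be the Dirichlet restriction of $H$ to $|z|<\alpha^2$. The weight of the remaining loops is bounded by a sum of at most $n^2$ terms
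\begin{equation}
 \Tr\big[X_1^\dagger X_2\big],\qquad X_i=P_Le^{-t_iH'}P_0,\qquad t_1+t_2=t,\quad t_2\ge t/2 .
\end{equation}

Let $\varphi$ be the smaller of $S$ and the distance to $z\le\delta$ in the metric $g\,d\bx^2$. Since $|\nabla\varphi|^2\le g$, the real part of $e^\varphi H'e^{-\varphi}$ is $H'-|\nabla\varphi|^2\ge0$. Hence $\|e^\varphi e^{-tH'}e^{-\varphi}\|\le1$ and $\|X_i\|\le e^{-S}$. The singular values of $X_2$ are also bounded by those of $e^{-tH'/2}$, so that
\begin{equation}
 \Tr\big[X_1^\dagger X_2\big]\le\|X_1\|\,\|X_2\|^{1-\theta}\sum_k\sigma_k(X_2)^\theta\le e^{-(2-\theta)S}\Tr e^{-\theta tH'/2}.
\end{equation}
Equation~\eqref{slice} gives $\Tr e^{-tH'}\le2\alpha^2(4\pi t)^{-1/2}Z_U(t)$. The last trace is therefore bounded by a power of $\alpha$, which proves Eq.~\eqref{upper}.

For Eq.~\eqref{rate1} we take $g=\alpha^2\min(W,M)$. When $M$ is large, the points of the slab with $W\ge M$ lie far from the axis. By Eq.~\eqref{conf}, a curve that joins the plates through such a point has length greater than $\alpha d$ in the metric $g\,d\bx^2$. Thus $S\ge\alpha(d-2\delta\sqrt M)$. Letting $\alpha\to\infty$ and then $\delta,\theta\to0$ gives the upper bound in Eq.~\eqref{rate1}.

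For Eq.~\eqref{rate2}, the function $g$ must contain the zero-point energy. We need a version of Melin's inequality~\cite{Melin}, which we derive directly. Fix $0<\eta<1$. For $\bp\in\mathcal Z$ and small $a_0>0$, define
\begin{equation}
 Q=\big[\tfrac12W''(\bp)+a_0^2\big]^{1/2},\qquad \bF_\bp=\tfrac12Q^{-1}\nabla W .
\end{equation}
Near $\bp$ we have $W''\le2Q^2$. Taylor's formula with the displacement $\mathbf v=-\frac12Q^{-2}\nabla W(\bx)$ then gives, on a small ball around $\bp$,
\begin{equation}
 0\le W(\bx+\mathbf v)\le W+\mathbf v\cdot\nabla W+|Q\mathbf v|^2=W(\bx)-|\bF_\bp(\bx)|^2 .
\end{equation}
At the center, $\nabla\cdot\bF_\bp=\sum_{i=1}^3a_i^2/(a_i^2+a_0^2)^{1/2}$, which tends to $\nu$ as $a_0\to0$. We may therefore choose $a_0$ and the ball so that $\nabla\cdot\bF_\bp\ge c$ on the ball and $\nabla\cdot\bF_\bp\ge(1-\eta)\nu$ at the zeros inside it.

Cover $\mathcal Z$ by finitely many such balls, with fields $\bF_i$. Take smooth functions $\zeta_i$ supported in them, with $\sum\zeta_i^2\le1$ everywhere and $\sum\zeta_i^2=1$ on $\mathcal Z$. The field $\bF=\sum\zeta_i^2\bF_i$ satisfies $|\bF|^2\le W$. Since $2|\zeta_i\nabla\zeta_i|\sqrt W\le\eta\,\zeta_i^2\,\nabla\cdot\bF_i+CW$, it also satisfies
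\begin{equation}
 \nabla\cdot\bF\ge(1-\eta)\sum_i\zeta_i^2\,\nabla\cdot\bF_i-CW .
\end{equation}
Expanding $\|\nabla u+(1-\eta)\alpha\bF u\|^2\ge0$ and integrating by parts, we arrive at
\begin{equation}
 H\ge\alpha q+(\eta\alpha^2-C\alpha)W,\qquad q=(1-\eta)^2\sum_i\zeta_i^2\,\nabla\cdot\bF_i .
 \label{melin}
\end{equation}
The function $q$ is continuous and nonnegative, and $q\ge(1-\eta)^3\nu$ on $\mathcal Z$.

For any large $M$, and for $\alpha$ large enough, we can thus use Eq.~\eqref{upper} with $\delta=1/M$ and $g=\alpha g_M$, where $g_M=\min(q+MW,M)$. Write $S=\sqrt\alpha\,D_M$. Suppose that $D_M$ tends to a finite value $D_*$ along a sequence $M\to\infty$, and choose nearly minimizing curves in the slab. Their Euclidean lengths are bounded, because $g_M\ge c$ there. They stay in a bounded region, because $g_M=M$ far from the axis. By the Arzel\`a-Ascoli theorem, a subsequence converges uniformly to a curve $\gamma$ of finite length that joins the plates. Length is lower semicontinuous and $g_M$ increases with $M$, so $\int_\gamma\sqrt{g_{M'}}\,ds\le D_*$ for every $M'$. Letting $M'\to\infty$ shows that $\gamma\subset\mathcal Z$ and that $D_*\ge(1-\eta)^{3/2}D$. Since $\eta$ and $\theta$ are arbitrary, this proves the upper bound in Eq.~\eqref{rate2}, including the case $D=\infty$.

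\textit{Lower bound.} Fix a curve $\gamma$ admitted in Eq.~\eqref{dD}. For Eq.~\eqref{rate1}, add to $W$ an arbitrarily small positive constant, which can only reduce $|E|$, and set $\epsilon=1/\alpha$ and $\beta=\sqrt W$. For Eq.~\eqref{rate2}, set $\epsilon=1/\sqrt\alpha$ and $\beta=\sqrt\nu$. In the two cases, respectively,
\begin{equation}
 \epsilon^2V(\bp+\epsilon\mathbf X)\to\beta(\bp)^2,\qquad\qquad
 \epsilon^2V(\bp+\epsilon\mathbf X)\to\tfrac12\mathbf X\cdot W''(\bp)\mathbf X,
 \label{blow}
\end{equation}
uniformly for $\bp\in\gamma$ and bounded $\mathbf X$. By the Feynman-Kac formula and bounded convergence, the rescaled kernels $\epsilon^3e^{-\epsilon^2TH}(\bp+\epsilon\mathbf X,\bp+\epsilon\mathbf Y)$ converge in the same sense to the heat kernels of the limiting potentials at time $T$.

Fix $R\ge1$ and mark points $\bp_0,\ldots,\bp_n$ along $\gamma$, from one plate to the other, at intervals $R\epsilon$ of arc length (the last may be shorter). The vectors $\mathbf v=(\bp_{i+1}-\bp_i)/\epsilon$ have length at most $R$. In the second case both points are zeros of $W$, so by Eq.~\eqref{blow} every limit of the pairs $(\bp_i,\mathbf v)$ has $\mathbf v$ in the kernel of $W''$. The Mehler kernel of $-\partial_X^2+a^2X^2$ satisfies
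\begin{equation}
 \sqrt{\frac{a}{2\pi\sinh2aT}}\;e^{-\frac a4\left[(X-Y)^2\coth aT+(X+Y)^2\tanh aT\right]}
 \ge\frac{e^{-aT-(X-Y)^2/4T-a(X^2+Y^2)/2}}{\sqrt{4\pi T}},
\end{equation}
because $\sinh w\le we^w$ and $\coth w\le1+1/w$. In both cases, therefore, the limiting kernel for $|\mathbf X|\le1$ and $|\mathbf Y-\mathbf v|\le1$ is at least
\begin{equation}
 c\,T^{-3/2}e^{-\beta^2T-(R+2)^2/4T}\ge c\,R^{-3/2}e^{-\beta R},\qquad \frac{R}{2\beta}\le T\le\frac R{2\beta}+1,
\end{equation}
with $c$ independent of $R$. By compactness, the same bound holds for all the rescaled kernels along the chain once $\alpha$ is large.

We keep in Eq.~\eqref{loop} only the loops that pass through the balls of radius $\epsilon$ around $\bp_0,\ldots,\bp_n,\ldots,\bp_0$, after successive times $\epsilon^2T$ of this size. At $\bp_0$ and $\bp_n$ we use the half-balls outside the slab, which ensures $\chi=1$. The Markov property gives
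\begin{equation}
 K(t)\ge\prod_{i=0}^{n-1}\left[c\,R^{-3/2}e^{-\beta(\bp_i)R}\right]^2
\end{equation}
on an interval of times $t=\OO(\epsilon)$ of length at least $\epsilon^2$. Hence $\liminf\epsilon\ln|E|\ge-2\int_\gamma\beta\,ds-C(1+\ln R)/R$. Letting $R\to\infty$ and optimizing over $\gamma$ completes the proof of Eqs.~\eqref{rate1} and~\eqref{rate2}.

Two examples show how sensitive the interaction is to the profile. For $W=\rho^2+f(z)$, with $f\ge0$, we have $d=\int_0^L\sqrt f\,dz$. Any barrier between the plates thus changes the exponent from order $\sqrt\alpha$ to order $\alpha$. For the sheared profile $W=(x-z\tan\vartheta)^2+y^2$, we have $\nu=1+\sec\vartheta$ and
\begin{equation}
 D=L\sec\vartheta\,\sqrt{1+\sec\vartheta}.
\end{equation}
Its levels $\lambda_k(z)$ coincide with those of $W=\rho^2$, and yet its energy is exponentially smaller for every $\vartheta\ne0$.

\subsection{Vacuum energy of a curved channel}
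\label{subC}

We now assume that $W$ is smooth and that its zeros, in a slab slightly wider than $0\le z\le L$, form a single smooth simple arc $\gamma(s)$. The arc crosses each plate once and at a right angle, at $s=0$ and $s=\ell$, and $W''$ is positive definite on its normal planes. Its curvature and torsion, and the principal axes and frequencies of the confinement, are otherwise arbitrary. We shall show that, as $\alpha\to\infty$,
\begin{equation}
 E=-\frac{\alpha^{1/4}}{4\sqrt{\pi J}}\;e^{-2\sqrt\alpha D}\left[1+\OO\big(\alpha^{-1/2}\big)\right],\qquad
 D=\int_0^\ell\sqrt{\nu}\,ds,\qquad J=\int_0^\ell\frac{ds}{\sqrt{\nu}} .
 \label{sharp}
\end{equation}
We set $\epsilon=\alpha^{-1/2}$ and call a contribution negligible if it is $\OO(e^{-(2D+c)/\epsilon})$. The plan is to confine the loops to a tube, bring the operator to a form that can be sliced along the arc, and show that the field stays in its lowest transverse level.

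\textit{Restriction to a tube.} Let $\mathbf e_1,\mathbf e_2$ be a parallel-transported normal frame, and write $\bx=\gamma(s)+y_1\mathbf e_1+y_2\mathbf e_2$. Then $d\bx^2=h^2ds^2+d\by^2$, where $h=1-\boldsymbol\kappa(s)\cdot\by$ and $\boldsymbol\kappa$ is the curvature vector. Let $\Omega$ be the tube $-\delta<s<\ell+\delta$, $|\by|<\delta'$, with $\delta'\ll\delta$ small and fixed. Because the crossings are perpendicular, the plates cut $\Omega$ exactly in the discs $s=0$ and $s=\ell$.

A contributing loop that leaves $\Omega$ is of one of two kinds. The first kind reaches $z=-\delta/2$ or $z=L+\delta/2$. These loops are negligible by Eq.~\eqref{rate2}, applied with one plate displaced. The second kind visits a point such that $W\ge c$ on a ball of fixed radius around it. For these, Eq.~\eqref{apriori} lets us assume $1/\alpha\le t\le\alpha$, and we use $\lceil\alpha t\rceil$ steps. Either one oscillation exceeds that radius, or the loop spends a whole step in the ball and $\frac12\int V\,d\tau\ge c\alpha$. By Eqs.~\eqref{oscil} and~\eqref{rare}, both possibilities contribute $\OO(e^{-c\alpha})$. We may therefore impose a Dirichlet condition on $\partial\Omega$, and we write $\Xi_\Omega$ for the resulting function in Eq.~\eqref{Xi}.

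By Eq.~\eqref{apriori}, the frequencies $\xi>M/\epsilon$ contribute $\OO(e^{-ML/\epsilon})$, which is negligible for a large fixed $M$. All the estimates below are uniform for $0\le\xi\le M/\epsilon$.

\textit{Change of proper time.} With $\Phi=h^{1/2}u$, an integration by parts brings the quadratic form of $H+\xi^2$ in $\Omega$ to
\begin{equation}
 \int ds\,d^2y\,\Big\{|\partial_su|^2+h^2|\nabla_yu|^2+\big[h^2(V+\xi^2)+B\big]|u|^2\Big\},
 \label{form}
\end{equation}
where $B$ is smooth, bounded and independent of $\alpha$ and $\xi$. The squared norm is $\int ds\,d^2y\,h^2|u|^2$. We can remove the weight $h^2$ from the norm without changing $\Xi_\Omega$. This is the known invariance of loop measures under a change of time~\cite{LeJan}, and it can be checked as follows.

Give the norm the weight $h^{2\theta}$, with $0\le\theta\le1$. Let $\mathcal K_\theta(t)$ be the combination of four semigroups in Eq.~\eqref{Edef}, built from the form~\eqref{form} and this norm. The logarithmic derivative of each eigenvalue with respect to $\theta$ is the expectation value of $-2\ln h$. It follows that
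\begin{equation}
 \frac1t\,\partial_\theta\Tr\mathcal K_\theta(t)=-2\,\partial_t\Tr\big[\ln h\;\mathcal K_\theta(t)\big].
 \label{anomaly}
\end{equation}
The kernel of $\mathcal K_\theta$ is nonnegative, being the weight of the diffusion paths that touch both discs. The last trace is thus bounded in modulus by $C\Tr\mathcal K_\theta(t)$. This vanishes, uniformly in $\theta$, as $t\to\infty$ because the form is positive, and as $t\to0$ because the discs are a finite distance apart. Integrating Eq.~\eqref{anomaly} over $\theta$ and $t$ proves the invariance.

We may hence compute $\Xi_\Omega$ from the operator
\begin{equation}
 -\partial_s^2+\hh(s),\qquad \hh(s)=-\nabla_y\cdot h^2\nabla_y+h^2(V+\xi^2)+B,
 \label{sliced}
\end{equation}
where $\hh(s)$ acts on the disc $|\by|<\delta'$, with the flat measure and a Dirichlet condition.

\textit{Transverse levels.} Let $\Lambda_k(s)$ be the eigenvalues of $\hh(s)$, let $\psi(s)$ be its positive normalized ground state, and set $\hat\hh=\hh-\Lambda_0$. Define $\|u\|_*^2=\|\nabla_yu\|^2+\alpha^2\|\,|\by|u\|^2\ge2\alpha\|u\|^2$. In the tube, $c|\by|^2\le W\le C|\by|^2$ and $|\partial_sW|\le C|\by|^2$. For large $\alpha$, therefore,
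\begin{equation}
 c\|u\|_*^2\le\langle u,\hh u\rangle\le C\|u\|_*^2,\qquad |\langle u,\hh'v\rangle|\le C\|u\|_*\|v\|_*,
 \label{equiv}
\end{equation}
where a prime denotes $\partial_s$. In the variable $\mathbf Y=\by/\epsilon$, the operator $\epsilon^2(\hh-\xi^2)$ tends to a harmonic oscillator with ground energy $\nu(s)$. By the harmonic approximation theorem~\cite{SimonHarm}, each eigenvalue converges to the corresponding oscillator level. The term of order $\epsilon$ in this operator is odd in $\mathbf Y$, so its ground-state average vanishes. The Gaussian plus its first-order correction, cut off near the edge of the disc, is then an approximate eigenfunction with eigenvalue $\nu$ and residual $\OO(\epsilon^2)$. Using also $\Lambda_k\ge c\alpha\sqrt{k+1}$, which follows from Eq.~\eqref{equiv}, we obtain
\begin{equation}
 \Lambda_0=\xi^2+\alpha\nu(s)+\OO(1),\qquad \Lambda_k-\Lambda_0\ge c\alpha\sqrt k .
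 \label{levels}
\end{equation}
In particular, $\langle u,\hat\hh u\rangle\ge c\|u\|_*^2$ for $u\perp\psi$. The derivative $\psi'$ is orthogonal to $\psi$ and obeys $\hat\hh\psi'=-(\hh'-\Lambda_0')\psi$. Taking the scalar product with $\psi'$ gives $\|\psi'\|_*\le C\|\psi\|_*$, that is,
\begin{equation}
 \|\psi'\|_*\le C\sqrt\alpha,\qquad\|\psi'\|\le C .
 \label{dpsi}
\end{equation}

\textit{Transverse evolution along a path.} The Feynman-Kac formula in the variable $s$ gives
\begin{equation}
 \Xi_\Omega=\int_0^\infty\frac{dt}t\int d\mu_t^s\;\chi\;e^{-\int_0^t\Lambda_0(s(\tau))\,d\tau}\,\Tr\mathcal U .
 \label{XiO}
\end{equation}
Here the closed paths $s(\tau)$ stay in $(-\delta,\ell+\delta)$ and touch both $0$ and $\ell$, and $\mathcal U$ is the propagator of $\dot v=-\hat\hh(s(\tau))v$ from $\tau=0$ to $\tau=t$. We must show that $\Tr\mathcal U$ is close to one. The usual adiabatic theorem does not apply, because the path is not differentiable.

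For $\alpha t\ge1$, take $n=\lceil\alpha t\rceil$ steps and let $\Theta$ be the sum of the squared oscillations of the path. Let $\bar s(\tau)$ be the piecewise linear interpolation of $s(\tau)$. Each step lasts between $1/2\alpha$ and $1/\alpha$, so that
\begin{equation}
 \int_0^t\big[\alpha|s-\bar s|^2+\alpha^{-1}\dot{\bar s}^{\,2}\big]d\tau\le3\Theta .
 \label{Theta}
\end{equation}
Let $v(0)=\psi(s(0))$, and define $f(\tau)=\langle\psi(\bar s),v\rangle$ and $\mathcal D(\tau)=\langle v,\hat\hh(s)v\rangle$. Then $\|v\|\le1$ and $f(0)=1$. Since the path is closed, $f(t)$ is the diagonal element of $\mathcal U$ in the state $\psi(s(0))$. The decay of the norm gives
\begin{equation}
 \int_0^t\mathcal D\,d\tau=\tfrac12\big(1-\|v(t)\|^2\big)\le\tfrac12\big(1-f(t)^2\big)\le1-f(t).
 \label{diss}
\end{equation}
On the other hand, $\hat\hh(s)\psi(s)=0$ implies
\begin{equation}
 \dot f=\dot{\bar s}\,\langle\psi'(\bar s),v\rangle-\big\langle\psi(\bar s)-\psi(s),\hat\hh(s)v\big\rangle .
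\end{equation}
In the first term, the part of $v$ orthogonal to $\psi(s)$ has norm at most $C\sqrt{\mathcal D/\alpha}$. For the parallel part, we use $|\langle\psi'(\bar s),\psi(s)\rangle|=|\langle\psi'(\bar s),\psi(s)-\psi(\bar s)\rangle|\le C|s-\bar s|$. In the second term, we use the Cauchy-Schwarz inequality for the form $\hat\hh$, together with Eq.~\eqref{dpsi}. Thus
\begin{equation}
 |\dot f|\le C\,|\dot{\bar s}|\,|s-\bar s|+C\big(\alpha^{-1/2}|\dot{\bar s}|+\alpha^{1/2}|s-\bar s|\big)\sqrt{\mathcal D}.
\end{equation}
Integrating, and using Eqs.~\eqref{Theta} and~\eqref{diss}, we find $1-f(t)\le C\Theta+C\sqrt{\Theta\,(1-f(t))}$. Hence $1-f(t)\le C\Theta$.

Equations~\eqref{Horn} and~\eqref{levels}, applied as before to step approximations of the path, give $\|\mathcal U\|_1\le1+Ce^{-c\alpha t}$. The moduli of the diagonal elements of $\mathcal U$ add up to at most $\|\mathcal U\|_1$, so that $2f(t)-\|\mathcal U\|_1\le\Tr\mathcal U\le\|\mathcal U\|_1$. We conclude that, for every closed path with $\alpha t\ge1$,
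\begin{equation}
 |\Tr\mathcal U-1|\le C\big(\Theta+e^{-c\alpha t}\big).
 \label{adiab}
\end{equation}

\textit{Sum over paths.} We compare Eq.~\eqref{XiO} with the one-dimensional quantity $\Xi_1$ for the squared mass $\alpha\nu(s)$. It is the integral over the same paths with the weight $e^{-\int(\xi^2+\alpha\nu)d\tau}$. Since $\Lambda_k\ge c\alpha\sqrt{k+1}$, both weights are at most $C(\alpha t)^{-2}e^{-c\alpha t}$. By Eq.~\eqref{kL}, the paths have total measure at most $e^{-\ell^2/2t}$. For a large fixed $M_1$, the times outside $[\epsilon/M_1,M_1\epsilon]$ are thus negligible in both integrals.

For the remaining times, $n\le2M_1/\epsilon$. The representation of the bridge used for Eq.~\eqref{oscil} shows that $\Theta$ is at most four times its value for a Brownian motion. The oscillations of the latter are independent and have Gaussian tails on the scale $\epsilon$. The mean of $e^{c\alpha\Theta}$ is therefore at most $C^n$, and
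\begin{equation}
 {\rm Prob}(\Theta>M_2\epsilon)\le C^{2M_1/\epsilon}e^{-cM_2/\epsilon}.
\end{equation}
For a large fixed $M_2$, these paths are also negligible. On all the others, $t$ and $\Theta$ are $\OO(\epsilon)$ and $\alpha t\ge1/(M_1\epsilon)$. By Eqs.~\eqref{levels} and~\eqref{adiab}, the two weights then agree up to a factor $1+\OO(\epsilon)$. Hence $\Xi_\Omega=\Xi_1[1+\OO(\epsilon)]$, apart from negligible terms.

Finally, the equation $u''=(\xi^2+\alpha\nu)u$ has no turning points. By the Liouville-Green theorem~\cite{Olver}, it has solutions $(\xi^2+\alpha\nu)^{-1/4}\exp(\pm\int\sqrt{\xi^2+\alpha\nu}\,ds)\,[1+\OO(\epsilon)]$. The conditions at $s=-\delta$ and $s=\ell+\delta$ change them on $[0,\ell]$ by exponentially small relative amounts. Equation~\eqref{oneD} then gives
\begin{equation}
 \Xi_1(\xi)=\exp\left[-2\int_0^\ell\sqrt{\xi^2+\alpha\nu}\,ds\right]\big[1+\OO(\epsilon)\big].
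\end{equation}
The exponent is largest at $\xi=0$, where it has the expansion $-2D/\epsilon-\epsilon J\xi^2+\OO(\epsilon^3\xi^4)$. Laplace's method applied to Eq.~\eqref{Xi} yields Eq.~\eqref{sharp}.

As a check, the term $N=j=1$ of the exact result~\eqref{Eq} gives
\begin{equation}
 E_{\rm q}=-\frac{(2\alpha)^{1/4}}{4\sqrt{\pi L}}\,e^{-2\sqrt{2\alpha}L}\left[1+\frac{3/16-m^2L^2}{\sqrt{2\alpha}\,L}+\OO(\alpha^{-1})\right].
 \label{Eqlarge}
\end{equation}
This agrees with Eq.~\eqref{sharp} for $\nu=2$ and $\ell=L$, and it shows that the order of the error cannot be improved. The exponent is proportional to $\sqrt\alpha L$, whereas the final asymptotic form quoted in Ref.~\cite{XCBM} has an exponent proportional to $\alpha L^2$. For a bent channel with $\nu=2$, the leading term of Eq.~\eqref{Eqlarge} remains valid with $L$ replaced by the arc length $\ell$. Curvature, torsion and twisting affect only the relative error.

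\subsection{Weak-coupling limit}
\label{subD}

As $\alpha\to0$, the field spreads far from the axis and only the growth of the profile matters. We assume that $\varrho^{-p}W(\varrho\mathbf R,z)\to W_\infty(\mathbf R,z)$, locally uniformly as $\varrho\to\infty$, with the exponent $p$ of Eq.~\eqref{conf}. In Eq.~\eqref{loop} we write the transverse base point as $\br=\alpha^{-2/p}\mathbf R$. For each loop, $V(\bx(\tau))$ then tends to $m^2+W_\infty(\mathbf R,z(\tau))$, uniformly in $\tau$.

By Jensen's inequality, the integrand is at most $t^{-1}\int_0^td\tau\,\exp[-t\alpha^2U(\br(\tau)-\br_0(z(\tau)))]$. This majorant tends pointwise to $e^{-tu_0|\mathbf R|^p}$. Its integral over $\mathbf R$ does not depend on the loop and decreases to the integral of that limit. By Eq.~\eqref{kL}, the remaining integrations are finite. The dominated convergence theorem, in its form with convergent majorants, therefore gives
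\begin{equation}
 \lim_{\alpha\to0}\alpha^{4/p}E=\int d^2R\;\mathcal E\big[m^2+W_\infty(\mathbf R,\cdot)\big],\qquad
 \mathcal E[v]=-\frac1{16\pi^{3/2}}\int_0^\infty\frac{dt}{t^{5/2}}\int d\mu_t^z\,\chi\,e^{-\int_0^tv\,d\tau}.
 \label{weak}
\end{equation}
Here $\mathcal E[v]$ is the energy per unit area in the stratified background $v(z)$. For constant $v=\mu^2$, it takes the standard value $-(\mu^2/8\pi^2L)\sum_jj^{-2}K_2(2j\mu L)$. Thus $E$ diverges in proportion to $\alpha^{-4/p}$, which is the scale of the area where the field is light enough to connect the plates. The divergence does not signal any failure of the spectrum.

For the quadratic profile, the error can be bounded at every coupling. Inserting $0\le w^{-2}-\sinh^{-2}w\le1/3$ into Eq.~\eqref{Eq}, we obtain
\begin{equation}
 E_{\rm q}=-\frac{m^3}{8\pi\alpha^2L^2}\sum_{j=1}^\infty\frac{K_3(2jmL)}{j^3}+\Delta,\qquad
 0\le\Delta\le\frac{m}{24\pi}\sum_{j=1}^\infty\frac{K_1(2jmL)}{j},
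\end{equation}
and $\Delta$ tends to its upper bound as $\alpha\to0$. For $m=0$, this reads
\begin{equation}
 E_{\rm q}=-\frac{\pi^5}{7560\,\alpha^2L^5}+\frac{\pi}{288L}+o(1).
\end{equation}

We can now compare with the two contributions of Ref.~\cite{XCBM}. With $w=\alpha t$, the kernels of its Landau-like and additional terms add up to
\begin{equation}
 \frac1{\sinh w}+\frac{2}{(e^w-1)\sinh w}=\frac1{2\sinh^2(w/2)} .
\end{equation}
The total energy given there is consequently $(A\alpha/2\pi)E_{\rm q}(\alpha/2)$. It differs from Eq.~\eqref{Eq} by exactly the two factors discussed in Sec.~\ref{sec2}. The sum is also even in $w$. The term $1/w$, through which the Landau-like part reproduces the homogeneous parallel-plate energy, is thus canceled by the other part.

\section{Conclusions}
\label{sec4}

We have analyzed the Casimir interaction of two Dirichlet plates for a scalar field with a general, laterally confining effective mass. The total interaction energy is finite and attractive, and its magnitude is bounded by the sum over the local transverse levels. For the quadratic profile this sum is exact, and Eq.~\eqref{Eq} replaces the expression of Ref.~\cite{XCBM}.

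At strong coupling, the suppression is determined by the geometry of the profile. A barrier leads to the exponent $2\alpha d$, while a valley joining the plates leads to $2\sqrt\alpha D$. For a smooth channel perpendicular to the plates, the complete leading term depends on the background only through the two line integrals $D$ and $J$. At weak coupling, the energy becomes the integral of the local parallel-plate energy, which accounts for its growth as $\alpha\to0$.

For oblique crossings and for two-dimensional valleys we have obtained the exponent only, and the prefactor remains to be found. Our derivations rely on the positivity of the loop weights, so Neumann plates and fields with spin would require other methods.

\end{document}
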